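# Quantum Streaming Erasure Codes (Q-SCo): Constructions and Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum streaming erasure code (Q-SCo) encodes a sequence of quantum packets causally and delivers each of them within a delay $T$. This paper determines the largest rate of such codes on the channel that erases, in every window of $W$ slots, either a burst of at most $B$ packets or at most $N$ arbitrary packets. The capacity is $k/(k+2B)$, where $k=\min\{T-N+1,(W-N-B)^+\}$. It is attained with zero error after a finite start-up, without feedback or prior entanglement. The construction embeds a stream of entangled pairs in the parity checks that protect the source. The converse holds for arbitrary encoders and for vanishing error. When $W>T+B$ we also obtain the exact tradeoff between rate and externally supplied entanglement.

## I. Introduction

A code for a real-time quantum source must accept each packet when it is produced and release it at the receiver before a deadline. For classical sources the price of these requirements is known. Martinian and Sundberg [1] showed that the capacity for erasure bursts of length $B$ is $T/(T+B)$. Badr et al. [2] introduced the sliding-window channel with both burst and isolated erasures. For every $W>T$ its capacity is [2]–[4]

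$$C=\frac{\tau}{\tau+B},\qquad \tau=T-N+1. \tag{1}$$

To our knowledge the corresponding quantum capacity has not been determined, even for bursts alone. Quantum convolutional codes [5], [6] and their entanglement-assisted versions [7] admit online encoding and decoding, but these works do not characterize the rate available under a deadline. The quantum Reiger bound [8] limits burst correction by block codes, which are decoded only when the block ends.

The classical constructions do not carry over directly. They are systematic, whereas a quantum packet cannot be both sent in the clear and protected by parity checks. Moreover, when $T<2B$, two bursts cover all the slots between the arrival of a packet and its deadline. No-cloning then excludes every code that uses only those slots for that packet.

This paper shows that the quantum capacity is

$$Q=\min\left\{\frac{T-N+1}{T-N+1+2B},\ \frac{(W-N-B)^+}{W-N+B}\right\}. \tag{2}$$

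The first term equals $C/(2-C)$. Thus for long windows a quantum source needs exactly twice the redundancy per source symbol of a classical one, and a delay of $T=B$ already permits a positive rate. Unlike (1), the capacity keeps increasing with $W$ beyond $T+1$, until $W=T+B+1$.

Our construction starts from a classical code with urgent and non-urgent symbols. The urgent symbols carry the source, and the non-urgent symbols replace the entanglement that decoding consumes. Superimposing shifted parity checks on a streaming code is a technique of Badr, Khisti and Martinian [9]. It was developed for two message streams in [10], [11], and for burst and isolated erasures in [12]. We prove the version that we need directly.

Converting classical codes into entanglement-assisted codes, and regenerating the entanglement catalytically, are ideas of Brun, Devetak and Hsieh [13]. Sending part of a quantum codeword before its message exists is known as advance sharing [14]. Our conversion preserves both the arrival time and the deadline of every individual symbol, and a matching converse shows that it loses nothing.

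## II. System Model

Time is divided into slots $t\ge0$, and all intervals are intervals of integers. In each slot the transmitter sends a quantum packet $X_t$ of dimension $2^\nu$. From a finite time $t_0$ on, it also receives in each slot a source packet $S_t$ of dimension $2^\kappa\ge2$. It produces $X_t$ by an arbitrary quantum operation on $S_t$ and its memory. The rate is $R=\kappa/\nu$.

The channel replaces the packets in a set $E$ of slots by an erasure flag. The pattern $E$ is *admissible* if, in every $W$ consecutive slots, the erasures either number at most $N$ or form one interval of length at most $B$. We assume $1\le N\le B\le T$ and $W>B$. If $T<B$ or $W\le B$, a packet's entire lifetime can be erased and the capacity is zero.

The receiver has a quantum memory and outputs $\hat S_t$ by the end of slot $t+T$. There is no feedback or side channel and, until Section V, no prior entanglement.

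**Definition 1 (Q-SCo).** A Q-SCo is an encoder and decoder for which the map from $(S_t)$ to $(\hat S_t)$ is the identity under every admissible pattern. The capacity is the supremum of the rates of such codes.

The converse needs less. Let each $S_t$ be maximally entangled with its own reference system $A_t$. An *$\varepsilon$-code* is one in which, for every $t$ and every admissible pattern, the state of $A_t\hat S_t$ has fidelity at least $1-\varepsilon$ with that maximally entangled state.

The start-up time $t_0$ is part of the code and does not depend on the length of the stream. It cannot be omitted in general. If $t_0=0$ and $T<2B$, then $S_0$ would be recoverable from each of the disjoint sets of slots $[0,B)$ and $[B,T]$.

A *qudit* is a system of dimension $q$. A *pair* is two qudits in the state $|\Phi\rangle=q^{-1/2}\sum_x|x\rangle|x\rangle$.

## III. Example

Take $(N,B,W,T)=(1,2,6,3)$. The optimal classical code has rate $3/5$. It sends $s_0,\ s_1,\ s_2,\ s_0+s_2,\ s_1+s_2$ in five consecutive slots and starts a new codeword in every slot.

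A first quantum scheme teleports the source. Each source qudit needs two classical symbols, sent at rate $3/5$, and one pair. Pairs have no deadline, but a separate code delivers them at rate at most $3/7$ by the window bound of Section IV-A. The overall rate is at most $(10/3+7/3)^{-1}=3/17$.

A better scheme applies Lemma 2 below to the classical code. Five channel qudits and two pairs then carry three source qudits. If the pairs still travel in a separate code, the rate is at most $3/(5+14/3)=9/29$.

The optimal scheme gives the pairs no parity checks of their own. It places two non-urgent symbols $v_0,v_1$ ahead of the source and adds them to the existing checks.

| Position | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| Symbol | $v_0$ | $v_1$ | $s_0$ | $s_1$ | $s_2$ | $s_0+s_2+v_0$ | $s_1+s_2+v_1$ |

An admissible pattern on these positions is a burst of length at most two or the set $\{0,6\}$. If $s_0$ is erased, then $v_0$, $s_2$ and position 5 are received, so $s_0$ meets its deadline. In every case the whole word is determined at position 6.

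Lemma 2 turns this word into seven qudits that carry three source qudits, consume two pairs and deliver two new pairs. The entanglement sustains itself and the rate is $3/7$, as in (2).

## IV. Construction of Q-SCo

**Theorem 1.** *Let $k=\min\{T-N+1,(W-N-B)^+\}$ and $n=k+2B$. The capacity is $Q=k/n$. If $k\ge1$, it is achieved by a Q-SCo whose channel packets consist of $n$ qudits of dimension $q=4^n$, with $t_0=2B(B+1)+k-1$. Every $\varepsilon$-code with $\varepsilon\le1/2$ satisfies*

$$(1-\eta)R\le Q,\qquad \eta=4\varepsilon+2H_b(\varepsilon),$$

*where $H_b$ is the binary entropy function.*

### A. Converse

We may assume $\eta<1$. Since there is no feedback, the joint state of the references $A_t$ and the transmitted packets $X_t$ does not depend on the erasures. All entropies, except those of decoder outputs, refer to this state. We use the standard entropy inequalities in [15].

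The quantum Fano inequality gives $H(A_t\hat S_t)\le H_b(\varepsilon)+2\varepsilon\kappa\le\eta\kappa/2$. The Araki–Lieb inequality gives $H(\hat S_t)\ge\kappa-\eta\kappa/2$. By data processing,

$$H(A_t\mid X_J)\le-(1-\eta)\kappa \tag{3}$$

whenever $J\supseteq[0,t+T]\setminus E$ for some admissible $E$. Fix a large integer $L$ and put $t_1=t_0+L$.

*The deadline bound.* As in the classical converse of [11], we reveal the past to the decoder and average over the offsets of a periodic pattern.

Consider a pattern that alternates $B$ erased slots with $\tau$ unerased slots, and let $\mathcal U$ be its set of unerased slots. The pattern itself need not be admissible, but its restriction to any interval $[t,t+T]$ is. Indeed, an interval of $\tau+N$ slots either meets at most one burst, or contains a whole gap and hence at most $N$ erasures.

Define

$$P_t=(A_{<t},X_{<t}),\qquad Y_t=X_{\mathcal U\cap[t,t_1+T)},$$

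$$F_t=H(Y_t\mid P_t),\qquad b_t=H(X_t\mid P_tA_t).$$

Let $t_0\le t<t_1$. Causality gives $H(A_t\mid P_t)=\kappa$. Applying (3) to the restricted pattern and using strong subadditivity, we get $I(A_t;Y_t\mid P_t)\ge(2-\eta)\kappa$. Hence

$$F_t\ge(2-\eta)\kappa+H(Y_t\mid P_tA_t).$$

If $t\in\mathcal U$, the last term equals $b_t+F_{t+1}$ by the chain rule. Otherwise $Y_t=Y_{t+1}$, and it is at least $F_{t+1}$ by strong subadditivity.

Sum over $t$, using $F_{t_0}\le\nu(|\mathcal U\cap[t_0,t_1)|+T)$ and $F_{t_1}\ge-T\nu$. Then average over the $\tau+B$ offsets. Each slot lies in $\mathcal U$ for a fraction $C=\tau/(\tau+B)$ of them, and $b_t$ does not depend on the offset. Therefore

$$C\nu L+2T\nu\ \ge\ (2-\eta)\kappa L+C\sum_{t=t_0}^{t_1-1}b_t. \tag{4}$$

Since $H(P_{t+1})-H(P_t)=\kappa+b_t$ and $H(P_{t_1})\ge0$, we have

$$\sum_{t=t_0}^{t_1-1}b_t\ \ge\ -\kappa L-H(P_{t_0}). \tag{5}$$

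Here $H(P_{t_0})\le t_0\nu$. Letting $L\to\infty$ gives

$$C\nu\ge(2-C-\eta)\kappa\ge(1-\eta)(2-C)\kappa,$$

so $(1-\eta)R\le\tau/(\tau+2B)$.

*The window bound.* This part follows the entropic proof of the quantum Singleton bound [16]. Put $w=W-N$. The pattern that alternates $B$ erased slots with $w$ unerased slots is admissible, because a window that meets two bursts contains a whole gap. Its shift by $B$ slots is also admissible.

Within $[0,t_1+T)$, let $J_0$ be the set of slots received under both patterns. Let $J_1$ and $J_2$ be the sets received only under the first and only under the second. Then

$$|J_0|=L\frac{(w-B)^+}{w+B}+O(1).$$

With $A=(A_{t_0},\ldots,A_{t_1-1})$, inequality (3) and strong subadditivity give

$$H(AX_{J_0}\mid X_{J_i})\le\nu|J_0|-(1-\eta)\kappa L,\qquad i=1,2.$$

The two left-hand sides have a nonnegative sum by weak monotonicity, since $J_1$ and $J_2$ are disjoint. Thus $(1-\eta)R\le(w-B)^+/(w+B)$. The smaller of the two bounds is $k/(k+2B)$, which proves the converse.

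### B. The embedded classical code

Assume $k\ge1$. Decreasing $T$ or $W$ only makes the task harder, so we may set

$$W=k+B+N,\qquad T=\max\{B,\,k+N-1\}.$$

Put

$$d=T-k=\max\{B-k,\,N-1\},\qquad m=B-d=\min\{k,\,B-N+1\}.$$

Then $n=B+T+m$. Define a code $\mathcal C\subseteq\mathbb F_q^n$, with positions $[0,n)$, by $B$ parity checks:

- There are $d$ *common checks*, each with support $[0,B+T)$.
- For $0\le j<m-1$, *check $j$* has support $\{j,\ B+j\}\cup[2B,B+T)\cup\{B+T+j\}$.
- *Check $m-1$* has support $[0,B+T)\cup\{n-1\}$.

We call $B+T+j$ the *pivot* of check $j$. No other check involves it. Positions $[0,B)$ are non-urgent and positions $[B,B+k)$ are urgent.

Choose the coefficients so that every square submatrix of the parity-check matrix is nonsingular whenever its support has a perfect matching. This is possible because each such determinant is a nonzero polynomial in the coefficients, and their product has degree at most $B2^{n+B}<q$.

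**Lemma 1.** *Let $E\subseteq[0,n)$ be the restriction of an admissible pattern to $n$ consecutive slots. Then $|E|\le B$, and for codewords $c\in\mathcal C$:*

1. *the unerased symbols determine $c$;*
2. *for $0\le i<k$, the unerased symbols at positions at most $B+i+T$ determine $c_{B+i}$.*

*Proof.* Suppose some $W$ consecutive positions contain more than $N$ erasures. These lie in a maximal run of $E$, whose length is at most $B$. If $E$ has another element, the nearest one is separated from the run by at least $W-N=n-B$ unerased positions. Otherwise one window would contain that element, the gap and $N$ positions of the run, which is not admissible. Therefore at least one of the following holds:

- every $W$ consecutive positions contain at most $N$ erasures;
- $E$ lies in a cyclic interval of length $B$ modulo $n$.

Since $N+n-W=B$, we have $|E|\le B$ in both cases. For $i\ge m-1$ we have $B+i+T\ge n-1$, so claim 2 follows from claim 1. We need only prove claim 2 for $i<m-1$.

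*Decoding isolated erasures.* Consider the first case and let $E'=E\cap[0,B+T)$. As $B+T=W+d-N$, we have $|E'|\le\max\{d,N\}$. If $|E'|\le d$, the common checks recover $E'$ by position $B+T-1$. The other checks then give the pivots.

Otherwise $d=N-1$, $|E'|=N$ and $B+T=W-1$. Let $j$ be the least index such that check $j$ meets $E'$. It exists because check $m-1$ meets $E'$. Since each check $l$ involves positions $l$ and $B+l$, we have $j\le\min E'$, and $j\le i$ whenever $B+i\in E$ with $i<m$.

The window $[j,j+W)$ contains all of $E'$ and the pivot of check $j$, so that pivot is unerased. Check $j$ and the common checks have a perfect matching with $E'$. They recover $E'$ by position $B+T+j$, and both claims follow.

*Decoding a burst.* In the second case, enlarge $E$ to a cyclic interval of length exactly $B$. For claim 1 we match the $B$ checks with $E$.

Match each erased pivot to its own check. The common checks can be matched to any positions in $[0,B+T)$. It therefore suffices to match the checks whose pivots are unerased to distinct elements of $E\cap[0,B+T)$.

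(a) Suppose $E=[0,a)\cup[B+k+a,n)$ with $0<a<B$. If pivot $B+T+j$ is unerased, then $j<a-d\le a$. Match check $j$ to position $j$.

(b) Suppose $E=[a,a+B)$ with $0\le a\le B$. Exactly one of $j$ and $B+j$ is erased. Match check $j$ to it.

(c) Suppose $E=[B+a,2B+a)$ with $0<a\le k$. Match each check $j\ge a$ to $B+j$. Put $v=T-B$. The pivot of check $j$ is erased exactly when $j<a-v$, so at most $\min\{a,B\}-(a-v)^+$ checks remain to be matched. Each involves all of $[2B,B+T)$. The number of erasures in that interval is

$$\min\{a,v\}-(a-B)^+=\min\{a,B\}-(a-v)^+,$$

which completes the matching.

For claim 2, let $B+i\in E$ with $i<m-1$. Case (a) erases no urgent position. In case (b), $B+i$ is the only erasure involved in check $i$.

In case (c) we have $a\le i$. Checks $0,\ldots,a-1$ meet $E$ only in $[2B,2B+a)$, and the matching above pairs them with these $a$ positions. They therefore recover these positions, after which $c_{B+i}$ is the only unknown in check $i$. All the checks used end by position $B+T+i$. ∎

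Erasing the last $B$ positions shows that $\mathcal C$ has dimension $B+k$ and is systematic on its first $B+k$ positions.

### C. Quantum encoding and decoding

We state the conversion for any number $r$ of non-urgent symbols.

**Lemma 2.** *Let $q>n^2$ be a power of two. Let $\mathcal C\subseteq\mathbb F_q^n$ be a linear code of dimension $K=r+k<n$, systematic on its first $K$ positions. Suppose that under every admissible pattern the unerased symbols determine the codeword, and those at positions at most $r+i+T$ determine $c_{r+i}$, for $0\le i<k$.*

*Then there is a protocol that sends one qudit at each time $0,\ldots,n-1$ and, under every admissible pattern:*

1. *accepts source qudit $i$ at time $r+i$ and delivers it exactly by time $r+i+T$;*
2. *consumes $n-K$ shared pairs and produces $r$ shared pairs by the end of time $n-1$.*

*Proof.* **Step 1: an orthonormal basis.** Let $g_0,\ldots,g_{k-1}$ be the systematic generators for positions $r,\ldots,K-1$. Let $g_k,\ldots,g_{K-1}$ be those for positions $0,\ldots,r-1$. The generators are thus listed in decoding order. For $i<k$, the vector $g_i$ vanishes before position $r+i$.

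Multiply all parity coordinates by a scalar $\theta\ne0$, which preserves the hypotheses. The Gram matrix of the generators under the dot product becomes $I+\theta^2\Gamma$ for a fixed matrix $\Gamma$. Each trailing principal minor is a polynomial in $\theta^2$ with constant term $1$. Squaring is a bijection of $\mathbb F_q$, so at most $K(K+1)/2<q-1$ values of $\theta$ make one of these minors vanish. Choose any other nonzero value.

The dot product is now nondegenerate on each space $D_i=\operatorname{span}(g_i,\ldots,g_{K-1})$. Put $D_K=\{0\}$, and let $h_i$ span the orthogonal complement of $D_{i+1}$ in $D_i$. Then $h_i\cdot h_i\ne0$. Every field element is a square, so we may take $h_i\cdot h_i=1$. Thus $h_0,\ldots,h_{K-1}$ is an orthonormal basis of $\mathcal C$, and $\mathbb F_q^n=\mathcal C\oplus\mathcal C^\perp$.

**Step 2: preparation.** The unitary

$$|u_0\rangle\cdots|u_{K-1}\rangle|z\rangle\ \longmapsto\ \Big|\sum_i u_ih_i+z\Big\rangle,\qquad z\in\mathcal C^\perp, \tag{6}$$

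identifies the $n$ physical qudits with logical qudits $U_0,\ldots,U_{K-1}$ and a register $M$ of $n-K$ qudits. Write $V=(U_k,\ldots,U_{K-1})$.

The transmitter places its halves of the shared pairs in $M$. The receiver holds the other halves, $M'$. The transmitter also prepares $r$ pairs on $VV'$, keeps $V'$, and sets $U_0,\ldots,U_{k-1}$ to $|0\rangle$. It applies (6) and begins sending the physical qudits in order.

Define the real orthogonal operators

$$\mathsf X(y)|x\rangle=|x+y\rangle,\qquad \mathsf Z(y)|x\rangle=(-1)^{\operatorname{Tr}(y\cdot x)}|x\rangle,$$

where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. They act only on the physical qudits in the support of $y$. For $y=\alpha h_i$ they are the Pauli operators of $U_i$. For $y\in D_k$ they act only on $V$, and for $y\in\mathcal C^\perp$ only on $M$.

**Step 3: access to one logical qudit.** Suppose that $y=h_i+z$ with $z\in\mathcal C^\perp$, and that $MM'$ is still in its initial state. We claim that a party holding $M'$ and the physical qudits in the support of $y$ can swap $U_i$ with a qudit of its own, leaving all other logical registers unchanged.

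Let $\mathsf X'$ and $\mathsf Z'$ denote the copies on $M'$ of the operators on $M$. The party can apply

$$\hat{\mathsf X}(\alpha)=\mathsf X(\alpha y)\otimes\mathsf X'(\alpha z),\qquad \hat{\mathsf Z}(\beta)=\mathsf Z(\beta y)\otimes\mathsf Z'(\beta z).$$

Each is a Pauli operator on $U_i$ times a factor $O\otimes O$ on $MM'$. These factors commute with one another, since every commutation sign occurs twice. They also fix the maximally entangled state of $MM'$, since $O$ is real orthogonal.

Hence $\hat{\mathsf X}$ and $\hat{\mathsf Z}$ obey the Pauli relations of a single qudit. They define a unital $*$-homomorphism $\pi$ from the $q\times q$ matrices to the party's operators. On states with $MM'$ in its initial state, $\pi(\sigma)$ acts as $\sigma$ on $U_i$. The unitary $(\pi\otimes\mathrm{id})(\mathrm{SWAP})$ proves the claim.

For $i<k$ the same argument applies with $z\in D_k$ and with $VV'$ in place of $MM'$.

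**Step 4: encoding.** For $i<k$, write $h_i=y+z$ with $y\in\operatorname{span}(g_i,\ldots,g_{k-1})$ and $z\in D_k$. Then $y=h_i+z$ vanishes before position $r+i$. Just before sending that position, the transmitter still holds the support of $y$, as well as $V'$. By Step 3 it swaps source qudit $i$ into $U_i$.

**Step 5: decoding.** For $i<k$, let $J$ be the set of positions received by time $\min\{r+i+T,\,n-1\}$. The functional $c\mapsto h_i\cdot c$ on $\mathcal C$ vanishes on $D_{i+1}$, so it depends only on $c_r,\ldots,c_{r+i}$. By hypothesis these symbols are determined by $c|_J$.

There is therefore a vector $y$ supported on $J$ such that $y\cdot c=h_i\cdot c$ for all $c\in\mathcal C$. Equivalently, $y\in h_i+\mathcal C^\perp$. The receiver knows $J$, so it can compute $y$ and swap out $U_i$ by Step 3.

None of these swaps disturbs $MM'$ or $VV'$, and none acts on a qudit that the channel has erased. Step 3 thus remains applicable throughout.

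At time $n-1$ the received positions determine the entire classical codeword. The same argument lets the receiver swap out $U_k,\ldots,U_{K-1}$, using only the state of $MM'$. The transmitter has finished by then, so these qudits and $V'$ form $r$ new shared pairs. ∎

### D. The stream

Apply Lemma 2 to the code of Lemma 1, with $r=B$. One run of the protocol consumes $B$ pairs and produces $B$ pairs.

Start one run in each slot $s\ge s_0=B(2B+1)$, and send its position $j$ in slot $s+j$. Every slot then carries at most $n$ qudits. Qudit $i$ of $S_t$ enters run $t-B-i$ and is delivered by slot $t+T$. All these runs exist for $t\ge t_0=s_0+B+k-1$, and earlier inputs are set to $|0\rangle$.

Run $s$ ends in slot $s+n-1$ and passes its new pairs to run $s+n$. It remains to supply $nB$ pairs for the first $n$ runs.

By Lemma 1, any $2B+1\le n$ consecutive slots contain at most $B$ erasures. For every prime power $q\ge2B+1$ there is a quantum MDS code that encodes one qudit into $2B+1$ qudits and corrects any $B$ erasures [17]. Running $n$ copies in parallel distributes $n$ pairs in $2B+1$ slots. The first $s_0$ slots therefore suffice. The resulting Q-SCo has rate $k/n$, which completes the proof of Theorem 1. ∎

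## V. Optimal Entanglement-Assisted Constructions

Suppose now that the two parties are also supplied with noiseless entanglement, at most $e\nu t+O(1)$ ebits by slot $t$. Let $Q(e)$ denote the resulting capacity.

**Theorem 2.** *If $W>T+B$ and $C$ is as in (1), then*

$$Q(e)=\begin{cases}\dfrac{(1+e)\,C}{2-C},&0\le e\le1-C,\\[2mm] C,&e\ge1-C.\end{cases}$$

*Proof.* For the converse, include in every $P_t$ the receiver's halves of all ebits supplied by slot $t_1+T$. The reference $A_t$ is still independent of $P_t$, so (4) and (5) hold with $\eta=0$. Now $H(P_{t_0})\le e\nu L+O(1)$, which gives $(2-C)\kappa\le C(1+e)\nu$. Using $b_t\ge-\nu$ in (4) instead gives $\kappa\le C\nu$.

Theorem 1 achieves the point $e=0$, because $W>T+B$ implies $k=\tau$.

For the other endpoint we use the block codes constructed in the proof of [3, Theorem 1]. For $W>T\ge B\ge N$ and every sufficiently large finite field, they are systematic linear codes of length $\tau+B$ and dimension $\tau$. Under every admissible pattern, source symbol $i$ is determined by the unerased positions up to $i+T$.

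Apply Lemma 2 to such a code with $r=0$ and start one run per slot. This gives rate $C$ with $e=B/(\tau+B)=1-C$. Placing copies of the two endpoint codes side by side in each packet achieves a dense set of points on the segment between them. ∎

Entanglement at rate $1-C$ is therefore necessary and sufficient, in this range of $W$, for a quantum stream to reach the classical capacity.

## VI. Conclusion

This paper determines the quantum streaming capacity of the sliding-window erasure channel for all parameters. The optimal codes protect the source and a stream of entangled pairs with the same parity checks, and the pairs delivered by one codeword are used to decode a later one. A deadline bound and a no-cloning bound together show that no other code does better.

We have assumed noiseless local memories and have not optimized the packet size, which is $2n^2$ qubits, or the start-up time. The smallest values of these quantities at capacity remain to be found.
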